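\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Har}{\mathrm{Har}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dr}{dr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[PVA and Harrison cohomology: a short proof]{From Poisson vertex algebra cohomology to differential Harrison cohomology: a short proof}
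\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bakalov, De Sole, Kac and Vignoli showed that evaluation on a line graph maps the Poisson vertex algebra cohomology complex onto the differential Harrison complex, bijectively in the top degree. We give a short self-contained proof, in which the inverse map is an explicit sum over the symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns one step in the cohomology theory of vertex algebras developed in \cite{BDSHK19,BDSHK20,BDSKV19,BDSHKV21}. In that theory, a Poisson vertex algebra (PVA) $V$ determines a $\mb Z$-graded Lie superalgebra $W_{\cl}(\Pi V)$ and an odd element $X$ of degree $1$ with $[X,X]=0$. An $n$-cochain of the complex $(W_{\cl}(\Pi V),\ad X)$ is an $S_n$-invariant family $Y=(Y^\Ga)$ of multilinear maps, indexed by the oriented graphs on $\{1,\dots,n\}$. The main theorem of \cite{BDSKV19} says that evaluation on the line
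\begin{equation}\label{eq:line}
\La_n=(1\to2\to\dots\to n)
\end{equation}
is a surjective morphism $\varphi$ to the differential Harrison complex of $V$, and that it is bijective on the cochains supported on trees:
$$
\varphi\colon\gr^{n-1}W^{n-1}_{\cl}(\Pi V)\xrightarrow{\ \sim\ }C^n_{\partial,\Har}(V)\,.
$$
The precise statement is Theorem \ref{thm:main} in Section \ref{sec:main}.

The proof in \cite{BDSKV19} starts from a basis of the space of graphs modulo cycle relations, obtained in \cite[Theorem 4.7]{BDSHK20} by means of iterated residues. Harrison's conditions are derived from two identities between lines. A preimage of a Harrison cochain is then defined on the basis and checked to be $S_n$-invariant, and the differentials are compared by treating five types of shuffles. The basis theorem and one of the identities are quoted again in \cite{BDSHKV21}, where the result is extended to the other degrees. Related comparisons, in the language of operadic deformation theory, appear in \cite[Appendix A]{NY23} and \cite[Section 5]{BN26}.

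Our proof uses one function $\chi$ on graphs, with values $0,\pm1$ (Definition \ref{def:chi}). Its values on lines are exactly the coefficients of Harrison's operators $L_k$. For any vertex $k$, it also gives the expansion of a tree in the lines that start at $k$, and this yields Harrison's conditions and injectivity at once. The inverse of $\varphi$ is
\begin{equation}\label{eq:inverse}
\psi(F)^\Ga=\frac1n\sum_{\pi\in S_n}\chi(\pi^{-1}\Ga)\,F\circ\pi^{-1}\,.
\end{equation}
This cochain is invariant by construction, and its value on $\La_n$ is $\frac1n\sum_kL_kF=F$. Finally, collapsing a set of vertices of a line creates a cycle unless the set is an interval. It follows that $\varphi$ carries the bracket of any two cochains to the Gerstenhaber bracket; compatibility with the differentials is a special case.

Several ingredients are known. The function $\chi$ is the configuration pairing of a graph with the left-normed Lie monomial, studied by Sinha \cite{Sin05} and Sinha--Walter \cite{SW11}, and found earlier by Tourtchine \cite{Tou04} and, in an odd version, by Melan\c con--Reutenauer \cite{MR96}. Lemmas \ref{lem:chi}(a) and \ref{lem:expansion}, and the plan of their proofs, are adapted from \cite[Section 1]{Sin05}. For rational functions the same expansion is \cite[Eq.\ (3.3)]{GHZ17}, and for a line it gives the Kleiss--Kuijf relations. Sinha and Walter also present Harrison homology in terms of graphs, and Lemma \ref{lem:box} is a counterpart of their map from the associative cooperad to the graph cooperad \cite[Section 2]{SW11}. Formula \eqref{eq:inverse} is modeled on the Dynkin--Specht--Wever projection onto Lie polynomials (see \cite[Chapter 1]{Reu93}).

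What we add is the direct match between $\chi$ and Harrison's original operators, and its use in \eqref{eq:inverse}. Because of it, the argument needs no basis theorem, no duality with the Lie operad, and no description of Harrison cochains by shuffles. The only external input is the construction of the PVA complex in \cite{BDSHK19}, which is required to state the theorem.

We work over a field $\mb F$ of characteristic $0$. As in \cite{BDSKV19}, we write the definitions for purely even $V$; superalgebras are covered in Remark \ref{rem:super}.

\section{The differential Harrison complex}\label{sec:harrison}

In this section $V$ is a commutative associative algebra with a derivation $\partial$. We recall the Hochschild differential and Harrison's conditions, and rewrite both on the purely odd superspace $U=\Pi V$.

\subsection{The Hochschild differential}

For $n\geq1$, let $C^n_\partial(V)=\Hom_{\mb F[\partial]}(V^{\otimes n},V)$. Here $\partial$ acts on $V^{\otimes n}$ as $\partial_1+\dots+\partial_n$, where $\partial_i$ is its action on the $i$-th factor. For $F\in C^n_\partial(V)$ and $v=v_1\otimes\dots\otimes v_{n+1}$, set
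\begin{equation}\label{eq:d}
\begin{split}
(dF)(v)={}&v_1F(v_2,\dots,v_{n+1})+\sum_{i=1}^n(-1)^iF(v_1,\dots,v_iv_{i+1},\dots,v_{n+1})\\
&+(-1)^{n+1}F(v_1,\dots,v_n)v_{n+1}\,.
\end{split}
\end{equation}

We regard $F$ as a map $U^{\otimes n}\to U$ of parity $\bar p(F)=n-1$. Permutations and tensor products of maps act on $U^{\otimes n}$ with Koszul signs; thus
$$
\pi^{-1}(v_1\otimes\dots\otimes v_n)=\sign(\pi)\,v_{\pi(1)}\otimes\dots\otimes v_{\pi(n)}\,,\qquad\pi\in S_n\,.
$$
The Gerstenhaber product and bracket \cite{Ger63} of $F\in C^n_\partial(V)$ and $G\in C^m_\partial(V)$ are
\begin{equation}\label{eq:star}
\begin{split}
F*G&=\sum_{i=1}^nF\circ\bigl(1^{\otimes(i-1)}\otimes G\otimes1^{\otimes(n-i)}\bigr)\,,\\
[F,G]&=F*G-(-1)^{\bar p(F)\bar p(G)}G*F\,.
\end{split}
\end{equation}
If $\mu\in C^2_\partial(V)$ is the multiplication of $V$, then
\begin{align*}
(\mu*F)(v)&=F(v_1,\dots,v_n)v_{n+1}+(-1)^{n-1}v_1F(v_2,\dots,v_{n+1})\,,\\
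(F*\mu)(v)&=\sum_{i=1}^n(-1)^{i-1}F(v_1,\dots,v_iv_{i+1},\dots,v_{n+1})\,.
\end{align*}
Comparing with \eqref{eq:d}, we obtain Gerstenhaber's formula
\begin{equation}\label{eq:ger}
[\mu,F]=(-1)^{\bar p(F)}dF\,.
\end{equation}

\subsection{Monotone permutations and Harrison's conditions}

A permutation $\pi\in S_n$ is \emph{monotone} if each value $\pi(i)$, $i\geq2$, lies either above all the earlier values or below all of them. In the second case $i$ is a \emph{drop}, and $\dr(\pi)$ denotes the sum of the drops. Let $\mc M_n^k$ be the set of monotone permutations with $\pi(1)=k$. Thus $\pi\in\mc M_n^k$ means that, in the list $\pi(1),\dots,\pi(n)$, the values $k,k-1,\dots,1$ occur in this order, and so do $k,k+1,\dots,n$. Equivalently,
\begin{equation}\label{eq:valley}
\pi^{-1}(1)>\dots>\pi^{-1}(k)<\dots<\pi^{-1}(n)\,.
\end{equation}

Harrison's operators \cite{Har62} on $C^n_\partial(V)$ are
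$$
(L_kF)(v_1,\dots,v_n)=\sum_{\pi\in\mc M_n^k}(-1)^{\dr(\pi)}F(v_{\pi(1)},\dots,v_{\pi(n)})\,,\qquad1\leq k\leq n\,,
$$
and $L_1$ is the identity. The space of \emph{differential Harrison $n$-cochains} is
$$
C^n_{\partial,\Har}(V)=\bigl\{F\in C^n_\partial(V)\,\big|\,L_kF=F\text{ for all }k\bigr\}\,.
$$
A permutation $\pi\in\mc M_n^k$ has $k-1$ drops. A position $i$ forms $i-1$ inversions with earlier positions if it is a drop, and none otherwise. So $\pi$ has $\dr(\pi)-(k-1)$ inversions, and on $U^{\otimes n}$ we have
\begin{equation}\label{eq:L}
L_kF=(-1)^{k-1}\sum_{\pi\in\mc M_n^k}F\circ\pi^{-1}\,.
\end{equation}

\section{The classical operad and the PVA complex}\label{sec:pva}

This section collects the definitions that we need from \cite{BDSHK19}, together with the form they take on trees.

\subsection{Graphs and cycle relations}

Let $\mc G(n)$ be the set of oriented graphs on the vertices $1,\dots,n$, without loops but possibly with multiple edges. Paths, cycles and trees are understood without regard to orientation, unless stated otherwise; trees are connected. For $\pi\in S_n$, the graph $\pi\Ga$ is obtained from $\Ga$ by renaming each vertex $i$ as $\pi(i)$. The \emph{lines} are the graphs $\pi\La_n=(\pi(1)\to\dots\to\pi(n))$.

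The $S_n$-stable subspace $R(n)\subset\mb F\mc G(n)$ of \emph{cycle relations} is spanned by the graphs that contain a cycle and by the sums
\begin{equation}\label{eq:cycle}
\sum_{e\in C}\Ga\setminus e\,,\qquad C\text{ an oriented cycle of }\Ga\in\mc G(n)\,.
\end{equation}
We write $\equiv$ for congruence modulo $R(n)$. For a cycle of length $2$, relation \eqref{eq:cycle} says that reversing an edge multiplies a graph by $-1$. For a triangle $a\to b\to c\to a$ it gives, after such reversals,
\begin{equation}\label{eq:triangle}
\{a\to b,\ a\to c\}\equiv\{a\to b\to c\}+\{a\to c\to b\}\,,
\end{equation}
where the edges not shown are the same in all three graphs.

\subsection{The classical operad}

Let $U_n$ be the quotient of $U[\la_1,\dots,\la_n]$ by the image of $\partial+\la_1+\dots+\la_n$. An element $Y\in\mc P_{\cl}(n)$ is a family of linear maps $Y^\Ga=Y^\Ga_{\la_1,\dots,\la_n}\colon U^{\otimes n}\to U_n$, which is linear in $\Ga\in\mb F\mc G(n)$ and vanishes for $\Ga\in R(n)$. It must also be \emph{sesquilinear}: if $I$ is the vertex set of a connected component of a graph $\Ga$, then
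$$
\Bigl(\frac{\partial}{\partial\la_i}-\frac{\partial}{\partial\la_j}\Bigr)Y^\Ga(v)=0\quad(i,j\in I)\,,\qquad
\sum_{i\in I}Y^\Ga(\partial_iv)=-\sum_{i\in I}\la_i\,Y^\Ga(v)\,.
$$
When $\Ga$ is a tree, the first condition says that $Y^\Ga$ takes values in $U\subset U_n$, and the second that it commutes with $\partial$. So on a tree, sesquilinearity means precisely that $Y^\Ga\in C^n_\partial(V)$.

The right action of $S_n$ on $\mc P_{\cl}(n)$ permutes vertices, arguments and variables simultaneously. On a tree $\Ga$ it reads
\begin{equation}\label{eq:action}
(Y^\sigma)^\Ga=Y^{\sigma\Ga}\circ\sigma\,.
\end{equation}

Let $Y\in\mc P_{\cl}(n)$ and $Z\in\mc P_{\cl}(m)$, with $m,n\geq1$, and put $N=m+n-1$. Given $\Ga\in\mc G(N)$, let $\Ga'$ be its full subgraph on $1,\dots,m$. Let $\Ga''\in\mc G(n)$ be obtained by collapsing $\Ga'$ to a vertex labeled $1$, and labeling the other vertices $2,\dots,n$ in their original order. The composition $Y\circ_1Z\in\mc P_{\cl}(N)$ vanishes on $\Ga$ if $\Ga''$ has a cycle. Otherwise, for $v\in U^{\otimes m}$ and $w\in U^{\otimes(n-1)}$,
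$$
(Y\circ_1Z)^\Ga_{\la_1,\dots,\la_N}(v\otimes w)
=Y^{\Ga''}_{\la_1+\dots+\la_m,\la_{m+1},\dots,\la_N}\bigl(Z^{\Ga'}_{\la_1+\xi_1,\dots,\la_m+\xi_m}(v)\otimes w\bigr)\,.
$$
Here $\xi_i$ is the sum of $\la_j+\partial_j$ over the vertices $j>m$ joined to $i$ by a path that avoids the other vertices of $\Ga'$. If $\Ga'$ and $\Ga''$ are trees, no variables occur, and
\begin{equation}\label{eq:comp}
(Y\circ_1Z)^\Ga=Y^{\Ga''}\circ\bigl(Z^{\Ga'}\otimes1^{\otimes(n-1)}\bigr)\,.
\end{equation}

\subsection{The PVA cohomology complex}

The space of $n$-cochains is $W^{n-1}_{\cl}(\Pi V)=\mc P_{\cl}(n)^{S_n}$. By \eqref{eq:action}, every $n$-cochain satisfies
\begin{equation}\label{eq:sym}
Y^{\pi\La_n}=Y^{\La_n}\circ\pi^{-1}\,,\qquad\pi\in S_n\,.
\end{equation}
The bracket of an $n$-cochain $Y$ and an $m$-cochain $Z$ is defined by
\begin{equation}\label{eq:box}
Y\Box Z=\sum_{\sigma\in S_{m,n-1}}(Y\circ_1Z)^{\sigma^{-1}}\,,\qquad
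[Y,Z]=Y\Box Z-(-1)^{\bar p(Y)\bar p(Z)}Z\Box Y\,,
\end{equation}
where $S_{m,n-1}\subset S_N$ consists of the permutations that increase on $\{1,\dots,m\}$ and on $\{m+1,\dots,N\}$.

By \cite[Theorem 10.7]{BDSHK19}, a PVA structure on $V$ amounts to an odd element $X\in W^1_{\cl}(\Pi V)$ with $[X,X]=0$. Its value on the graph without edges encodes the $\la$-bracket, and $X^{\La_2}=\mu$ is the commutative associative product. The differential of the PVA complex is $\ad X$.

The subspace $\gr^rW^{n-1}_{\cl}(\Pi V)$ consists of the cochains supported on graphs with $r$ edges. A graph in $\mc G(n)$ without cycles has at most $n-1$ edges, with equality exactly for trees. Hence the top degree is $r=n-1$, and it consists of the cochains supported on trees.

\section{Comparison of the PVA and differential Harrison complexes}\label{sec:main}

\subsection{Main theorem}

For $n\geq1$ and $Y\in W^{n-1}_{\cl}(\Pi V)$, put $\varphi(Y)=Y^{\La_n}$.

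\begin{theorem}[{\cite[Theorem 4.1]{BDSKV19}}]\label{thm:main}
For every PVA $V$ and every $n\geq1$, the map $\varphi$ sends $W^{n-1}_{\cl}(\Pi V)$ onto $C^n_{\partial,\Har}(V)$. It is a morphism of complexes, in the sense that
\begin{equation}\label{eq:chain}
\varphi([X,Y])=(-1)^{n-1}d\varphi(Y)\,,\qquad Y\in W^{n-1}_{\cl}(\Pi V)\,.
\end{equation}
Its restriction to the top degree is a bijection
$$
\gr^{n-1}W^{n-1}_{\cl}(\Pi V)\xrightarrow{\ \sim\ }C^n_{\partial,\Har}(V)\,.
$$
\end{theorem}

\begin{remark}
The statement makes explicit two conventions of \cite{BDSKV19}. First, the sign in \eqref{eq:chain} is the one found in Lemma 4.10 of that paper. It disappears if $\varphi$ is multiplied by $(-1)^{(n-1)(n-2)/2}$ on $n$-cochains.

Second, both complexes are taken in the range $n\geq1$, where the line \eqref{eq:line} is defined. In general the morphism has no extension to $n=0$. Indeed, $\varphi$ is the identity on $W^0_{\cl}(\Pi V)=\End_{\mb F[\partial]}V$. The Hochschild differential of a $0$-cochain is zero, whereas $\ad X$ sends the class of $a$ in $V/\partial V$ to $\pm[a_\la\,\cdot\,]|_{\la=0}$, which need not vanish.
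\end{remark}

The theorem is deduced in Section \ref{ssec:proof} from the four lemmas below.

\subsection{Trees and lines}

\begin{definition}\label{def:chi}
The \emph{top} of an edge $i\to j$ is $\max(i,j)$, and the edge is \emph{descending} if $i>j$. For a graph $\Ga\in\mc G(n)$ with $s$ descending edges, let
$$
\chi(\Ga)=
\begin{cases}
(-1)^s&\text{if each of $2,\dots,n$ is the top of exactly one edge,}\\
0&\text{otherwise.}
\end{cases}
$$
We extend $\chi$ linearly to $\mb F\mc G(n)$.
\end{definition}

\begin{lemma}\label{lem:chi}
\begin{enumerate}[(a)]
\item The function $\chi$ is supported on trees and vanishes on $R(n)$.
\item We have $\chi(\pi^{-1}\La_n)=(-1)^{k-1}$ if $\pi\in\mc M_n^k$, and $\chi(\pi^{-1}\La_n)=0$ if $\pi$ is not monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\chi(\Ga)\neq0$, then $\Ga$ has $n-1$ edges and every vertex except $1$ has a smaller neighbor. So $\Ga$ is connected, hence a tree. In \eqref{eq:cycle} we may assume that $C$ is simple, since any oriented cycle is an edge-disjoint union of simple ones. The two edges of $C$ at its largest vertex have the same top, so $\chi(\Ga\setminus e)=0$ unless $e$ is one of them. Exactly one of these two edges is descending, so the two remaining terms cancel.

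(b) The $n-1$ edges of the line $\pi^{-1}(1)\to\dots\to\pi^{-1}(n)$ have distinct tops if and only if no interior vertex is larger than both of its neighbors. This means that \eqref{eq:valley} holds for some $k$, and then the descending edges are the first $k-1$.
\end{proof}

\begin{lemma}\label{lem:expansion}
For every tree $\Ga\in\mc G(n)$ and every vertex $k$,
\begin{equation}\label{eq:expansion}
\Ga\equiv\sum_{\pi\in S_n,\ \pi(1)=k}\chi(\pi^{-1}\Ga)\,\pi\La_n\,.
\end{equation}
\end{lemma}

\begin{proof}
We first reduce $\Ga$ to lines starting at $k$. Up to sign, we may orient all edges away from $k$. If the result is not a line, it has two edges $a\to b$ and $a\to c$. Then \eqref{eq:triangle} replaces it by two trees, again oriented away from $k$, in each of which the sum of the distances from $k$ to the vertices is larger. This sum is at most $n^2$, so the process ends.

By Lemma \ref{lem:chi}(a), the right-hand side of \eqref{eq:expansion} is a linear function of the class of $\Ga$ modulo $R(n)$. We may therefore assume that $\Ga=\sigma\La_n$ with $\sigma(1)=k$. Each $\sigma^{-1}\pi$ then fixes $1$, and $\mc M_n^1$ contains only the identity. By Lemma \ref{lem:chi}(b), the sum reduces to the single term $\sigma\La_n$.
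\end{proof}

\subsection{Symmetrization and Harrison's conditions}

\begin{lemma}\label{lem:bijection}
The map $\varphi$ sends $W^{n-1}_{\cl}(\Pi V)$ into $C^n_{\partial,\Har}(V)$. Its restriction to the top degree is a bijection onto $C^n_{\partial,\Har}(V)$, with inverse \eqref{eq:inverse}.
\end{lemma}

\begin{proof}
By \eqref{eq:L} and Lemma \ref{lem:chi}(b), for all $F\in C^n_\partial(V)$ we have
\begin{equation}\label{eq:Lchi}
L_kF=\sum_{\pi(1)=k}\chi(\pi^{-1}\La_n)\,F\circ\pi^{-1}\,.
\end{equation}
Apply an $n$-cochain $Y$ to \eqref{eq:expansion}. In view of \eqref{eq:sym}, we get
$$
Y^\Ga=\sum_{\pi(1)=k}\chi(\pi^{-1}\Ga)\,\varphi(Y)\circ\pi^{-1}
$$
for every tree $\Ga$ and every $k$. Hence $\varphi$ is injective on the top degree. Taking $\Ga=\La_n$ gives $\varphi(Y)=L_k\varphi(Y)$, so $\varphi(Y)$ is a Harrison cochain.

Now let $F\in C^n_{\partial,\Har}(V)$. By Lemma \ref{lem:chi}(a), the family $\widehat F^{\,\Ga}=\chi(\Ga)F$ vanishes on $R(n)$ and is supported on trees. Its values lie in $C^n_\partial(V)$, so it is sesquilinear, and $\widehat F\in\mc P_{\cl}(n)$. Its symmetrization
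$$
\psi(F)=\frac1n\sum_{\pi\in S_n}\widehat F^{\,\pi^{-1}}
$$
therefore lies in $\gr^{n-1}W^{n-1}_{\cl}(\Pi V)$. By \eqref{eq:action} it is given by \eqref{eq:inverse}, and \eqref{eq:Lchi} yields $\varphi(\psi(F))=\frac1n\sum_{k=1}^nL_kF=F$.
\end{proof}

\subsection{The box product and the Gerstenhaber product}

\begin{lemma}\label{lem:box}
For an $n$-cochain $Y$ and an $m$-cochain $Z$, with $m,n\geq1$,
$$
\varphi(Y\Box Z)=\varphi(Y)*\varphi(Z)\,.
$$
\end{lemma}

\begin{proof}
A permutation $\sigma\in S_{m,n-1}$ is determined by the $m$-element set $I=\sigma(\{1,\dots,m\})$. By \eqref{eq:action} and \eqref{eq:box}, its contribution to $\varphi(Y\Box Z)$ is $(Y\circ_1Z)^\Ga\circ\sigma^{-1}$, where $\Ga=\sigma^{-1}\La_N$. Up to labels, $\Ga''$ is the line $\La_N$ with $I$ collapsed to a point. If $I$ is not an interval, a gap in $I$ closes up to a cycle of $\Ga''$, and the contribution is zero.

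If $I=\{i,\dots,i+m-1\}$, where $1\leq i\leq n$, then $\Ga'=\La_m$ and
$$
\Ga''=(2\to\dots\to i\to1\to i+1\to\dots\to n)\,.
$$
Write this line as $\tau\La_n$. By \eqref{eq:comp} and \eqref{eq:sym}, the contribution is
$$
\varphi(Y)\circ\tau^{-1}\circ\bigl(\varphi(Z)\otimes1^{\otimes(n-1)}\bigr)\circ\sigma^{-1}\,.
$$
Here $\sigma^{-1}$ moves the factors indexed by $I$ to the front, past the first $i-1$ factors. After $\varphi(Z)$ is applied, $\tau^{-1}$ moves the result back past the same $i-1$ factors. By the Koszul rule, the composite is $\varphi(Y)\circ(1^{\otimes(i-1)}\otimes\varphi(Z)\otimes1^{\otimes(n-i)})$, which is the $i$-th term of $\varphi(Y)*\varphi(Z)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}

Lemma \ref{lem:bijection} identifies the image of $\varphi$ and gives the bijection in the top degree. By Lemma \ref{lem:box}, $\varphi$ carries the bracket \eqref{eq:box} to the bracket \eqref{eq:star}. Since $\varphi(X)=\mu$, formula \eqref{eq:ger} gives
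$$
\varphi([X,Y])=[\mu,\varphi(Y)]=(-1)^{n-1}d\varphi(Y)\,,
$$
which is \eqref{eq:chain}. In particular $d$ preserves the image of $\varphi$, so the fact that the differential Harrison cochains form a subcomplex is proved along the way. \qed

\begin{remark}\label{rem:super}
Let $V$ be a Poisson vertex superalgebra with parity $p$. Then the first term of \eqref{eq:d} acquires the sign $(-1)^{p(F)p(v_1)}$, and each term of $L_kF$ acquires the Koszul sign of $\pi$ on $V^{\otimes n}$. Identify $F\colon V^{\otimes n}\to V$ with the map
$$
U^{\otimes n}\to U\,,\qquad v_1\otimes\dots\otimes v_n\mapsto(-1)^{\sum_i(n-i)p(v_i)}F(v_1,\dots,v_n)\,,
$$
which has parity $\bar p(F)=p(F)+n-1$. With this identification, \eqref{eq:ger}, \eqref{eq:L} and the equality $X^{\La_2}=\mu$ hold as written. The four lemmas do not use that $U$ is purely odd. Hence Theorem \ref{thm:main} holds for $V$, with the sign in \eqref{eq:chain} read as $(-1)^{\bar p(Y)}$.
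\end{remark}

\begin{thebibliography}{BDSHKV21}

\bibitem[BDSHK19]{BDSHK19}
B.~Bakalov, A.~De Sole, R.~Heluani, and V.~G.~Kac,
\emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology},
Jpn. J. Math. \textbf{14} (2019), 249--342.

\bibitem[BDSHK20]{BDSHK20}
B.~Bakalov, A.~De Sole, R.~Heluani, and V.~G.~Kac,
\emph{Chiral vs classical operad},
Int. Math. Res. Not. (2020); arXiv:1812.05972.

\bibitem[BDSHKV21]{BDSHKV21}
B.~Bakalov, A.~De Sole, R.~Heluani, V.~G.~Kac, and V.~Vignoli,
\emph{Classical and variational Poisson cohomology},
Jpn. J. Math. \textbf{16} (2021), 203--246.

\bibitem[BDSKV19]{BDSKV19}
B.~Bakalov, A.~De Sole, V.~G.~Kac, and V.~Vignoli,
\emph{Poisson vertex algebra cohomology and differential Harrison cohomology},
arXiv:1907.06934.

\bibitem[BN26]{BN26}
D.~Butson and S.~Nair,
\emph{On the deformation theory of chiral quantizations},
arXiv:2606.27341.

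\bibitem[GHZ17]{GHZ17}
X.~Gao, S.~He, and Y.~Zhang,
\emph{Labelled tree graphs, Feynman diagrams and disk integrals},
arXiv:1708.08701.

\bibitem[Ger63]{Ger63}
M.~Gerstenhaber,
\emph{The cohomology structure of an associative ring},
Ann. of Math. (2) \textbf{78} (1963), 267--288.

\bibitem[Har62]{Har62}
D.~K.~Harrison,
\emph{Commutative algebras and cohomology},
Trans. Amer. Math. Soc. \textbf{104} (1962), 191--204.

\bibitem[MR96]{MR96}
G.~Melan\c con and C.~Reutenauer,
\emph{Free Lie superalgebras, trees and chains of partitions},
J. Algebraic Combin. \textbf{5} (1996), 337--351.

\bibitem[NY23]{NY23}
Y.~Nishinaka and S.~Yanagida,
\emph{Algebraic operad of SUSY Poisson vertex algebra},
arXiv:2305.00714.

\bibitem[Reu93]{Reu93}
C.~Reutenauer,
\emph{Free Lie algebras},
Oxford University Press, 1993.

\bibitem[Sin05]{Sin05}
D.~P.~Sinha,
\emph{A pairing between graphs and trees},
arXiv:math/0502547.

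\bibitem[SW11]{SW11}
D.~Sinha and B.~Walter,
\emph{Lie coalgebras and rational homotopy theory, I: graph coalgebras},
Homology Homotopy Appl. \textbf{13} (2011), no.~2, 263--292.

\bibitem[Tou04]{Tou04}
V.~Tourtchine,
\emph{On the other side of the bialgebra of chord diagrams},
arXiv:math/0411436.

\end{thebibliography}

\end{document}
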